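\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{exam}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Lex}{\mathrm{Lex}}
\newcommand{\lex}{\mathrm{lex}}
\newcommand{\init}{\mathrm{in}}
\newcommand{\Tor}{\mathrm{Tor}}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title{Chen groups of finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine which sequences of integers are the Chen ranks of a finitely generated group,
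that is, the ranks of the lower central quotients of a finitely generated metabelian group.
The answer is an explicit inequality between consecutive terms.
We also determine, torsion included, which sequences of abelian groups are the Chen groups
of degree at least two of a group with $n$ generators.
As consequences we classify Chen polynomials and the ranks of the lower central quotients of
finite metabelian $p$-groups, and we bound the Hilbert functions of Koszul modules sharply.
The proofs rest on an analogue of Macaulay's theorem, valid over every field,
for the module of syzygies of the variables of a polynomial ring.
\end{abstract}

\maketitle

\section*{Introduction}

Let $G$ be a finitely generated group with lower central series
$\gamma_1(G)=G$, $\gamma_{k+1}(G)=[G,\gamma_k(G)]$, and let $G''$ be its second derived subgroup.
The \textit{Chen groups} of $G$ are the finitely generated abelian groups
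$$\Ch_k(G)=\gamma_k(G/G'')/\gamma_{k+1}(G/G''), \qquad k\geq 1,$$
and their ranks $\theta_k(G)$ are the \textit{Chen ranks} of $G$.
Thus $\theta_1(G)$ is the first Betti number.
We solve the realization problem for Chen ranks, which asks for a description of all
sequences $(\theta_1(G),\theta_2(G),\dots)$,
together with the corresponding problem for Chen groups.

These invariants were introduced by Chen \cite{C} in 1951.
He showed that the free group of rank $n$ has $\theta_k=(k-1)\binom{n+k-2}{k}$ for $k\geq 2$.
Massey \cite{Mas} expressed them through the Alexander invariant $G'/G''$,
and Papadima and Suciu \cite{PS} showed that the Chen ranks of a $1$-formal group
form the Hilbert function of what is now called a Koszul module.
Much is known for special classes of groups.
For example, Cohen and Schenck \cite{CS} computed the Chen ranks of arrangement groups in large degrees,
and Aprodu, Farkas, Papadima, Raicu and Weyman \cite{AFPRW} found a sharp upper bound
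for Koszul modules with vanishing resonance.
See \cite{F} for a recent survey.

Less is known about arbitrary groups.
If $\theta_1=2$, then the relevant module is cyclic, and the realization problem is solved by
Macaulay's theorem on Hilbert functions \cite{Mac}.
The best bound for $\theta_3$ in terms of $\theta_1$ and $\theta_2$ comes from counting triangles in a graph.
It is in substance the bound of Mavely and Thomas \cite{MT} for Schur multipliers of special $p$-groups.
In higher degrees one obtains necessary conditions from the extension of Macaulay's theorem
to free modules \cite{Hu2,P}, but they are not sufficient (Example \ref{three}).
To our knowledge, no characterization was known for any $\theta_1\geq 3$.

To state the answer we need a numerical operation.
If $d\geq 1$ and $b=\binom{b_d}{d}+\binom{b_{d-1}}{d-1}+\dots+\binom{b_s}{s}$ with $b_d>\dots>b_s\geq s\geq 1$,
then we put, as usual,
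$$b^{\langle d\rangle}=\binom{b_d+1}{d+1}+\binom{b_{d-1}+1}{d}+\dots+\binom{b_s+1}{s+1}.$$
Fix $n\geq 2$ throughout the paper, and let $k\geq 2$.
Every integer $a$ with $0<a\leq (k-1)\binom{n+k-2}{k}$ has a unique expression (see \S 3)
\begin{equation}\label{rep}
a=(r-1)\binom{n+k-2}{k-1}-\binom{r+k-1}{k}+b
\end{equation}
with $1\leq r\leq n-1$ and $\binom{r+k-2}{k-1}<b\leq\binom{n+k-2}{k-1}$.
Define $0^{[k]}=0$ and
$$a^{[k]}=(r-1)\binom{n+k-1}{k}-\binom{r+k}{k+1}+b^{\langle k-1\rangle}.$$
We call a sequence $(h_2,h_3,\dots)$ of nonnegative integers \textit{$n$-admissible} if
$$h_2\leq\binom{n}{2} \qquad\mbox{and}\qquad h_{k+1}\leq h_k^{[k]}\ \mbox{ for all }k\geq 2.$$

\begin{theorem}\label{main1}
For a sequence $h=(h_2,h_3,\dots)$ of nonnegative integers and a field $K$,
the four statements below are equivalent.
\begin{itemize}
\item[(i)] Some finitely generated group $G$ has $\theta_1(G)=n$ and $\theta_k(G)=h_k$ for all $k\geq 2$;
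\item[(ii)] Some finitely presented group $G$ has $\Ch_1(G)\cong\ZZ^n$ and $\Ch_k(G)\cong\ZZ^{h_k}$ for all $k\geq 2$;
\item[(iii)] Some graded metabelian Lie algebra $\g$ over $K$, generated by $\g_1$,
has $\dim\g_1=n$ and $\dim\g_k=h_k$ for all $k\geq 2$;
\item[(iv)] $h$ is $n$-admissible.
\end{itemize}
\end{theorem}

If $\theta_1(G)\leq 1$ then all higher Chen ranks vanish, so the theorem covers all groups of interest.
Since it holds in every characteristic, it also gives control of torsion.
For a finitely generated abelian group $A$ and a prime power $q=p^e>1$, let
$r_q(A)=\dim_{\FF_p}p^{e-1}A/p^eA$.

\begin{theorem}\label{main2}
Let $A_2,A_3,\dots$ be finitely generated abelian groups.
There is a group $G$ generated by $n$ elements with $\Ch_k(G)\cong A_k$ for all $k\geq 2$
if and only if the sequence $(r_q(A_2),r_q(A_3),\dots)$ is $n$-admissible for every prime power $q>1$.
In that case $G$ can be chosen finitely presented with $\Ch_1(G)\cong\ZZ^n$.
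\end{theorem}

In particular, this classifies the Chen groups of groups with free abelianization.
We do not treat the finer problem in which torsion in $\Ch_1(G)$ is prescribed as well.

Both theorems are statements about quotients of the module $Z$ of syzygies of the variables $x_1,\dots,x_n$.
This standard translation is recalled in \S 1.
Unlike the polynomial ring, $Z$ has weight spaces of dimension up to $n-1$,
so a submodule fixed by the torus need not be spanned by elements of a fixed basis.
An initial module in the ambient free module is monomial, but it no longer lies in $Z$,
and monomial submodules of the initial module of $Z$ can grow too slowly (Example \ref{slow}).
In \S 2 we therefore deform a submodule inside $Z$ first.
The initial module of the result is a sum of strongly stable ideals which are tied to each other by an exchange property.
In \S 3 we use this property to compare the ideals with lexsegments.

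Theorems \ref{main1} and \ref{main2} are proved in \S 4,
where we also treat finite $p$-groups and Chen polynomials.
In \S 5 we extend to $Z$ the theorem of Bigatti, Hulett and Pardue on Betti numbers
and the persistence theorem of Gotzmann, and we apply the latter to Koszul modules.

\section{Chen groups and the Koszul complex}

This section fixes notation and collects known facts.
Let $R$ be $\ZZ$ or a field, let $S=R[x_1,\dots,x_n]$, and let $F=Se_1\oplus\dots\oplus Se_n$,
where $\deg x_i=\deg e_i=1$. Put
$$Z=Z^R=\ker(F\to S,\ e_i\mapsto x_i).$$
Since the Koszul complex is exact, $Z$ is generated in degree $2$ by the elements
$\omega_{ij}=x_ie_j-x_je_i$ with $i<j$, subject to the relations
\begin{equation}\label{jacobi}
x_a\omega_{bc}-x_b\omega_{ac}+x_c\omega_{ab}=0 \qquad (a<b<c).
\end{equation}

For a monomial $u\neq 1$, let $\min(u)$ and $\max(u)$ be the least and the greatest index of a variable dividing $u$.
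We grade $F$ by monomials, giving $ue_i$ the \textit{multidegree} $ux_i$.
Let $\varepsilon_1,\dots,\varepsilon_n$ be the standard basis of $R^n$.
The elements of $Z$ of multidegree $w$ are
$$[w;v]=\sum_{x_a\mid w}v_a\,(w/x_a)\,e_a,$$
where $v\in R^n$ satisfies $\sum_a v_a=0$ and $v_a=0$ whenever $x_a\nmid w$.
Clearly $x_a[w;v]=[x_aw;v]$. For $d\geq 1$ let
$$\Omega_d=\{(u,j): u \mbox{ is a monomial of degree } d,\ \min(u)<j\leq n\}.$$
For $(u,j)\in\Omega_d$ with $i=\min(u)$, put
$z(u,j)=(u/x_i)\,\omega_{ij}=[ux_j;\varepsilon_j-\varepsilon_i]$.
Looking at one multidegree at a time, we see that these elements form an $R$-basis of $Z_{d+1}$.
In particular $Z^{\ZZ}\otimes R=Z^R$. Multiplication is given by
\begin{equation}\label{mult}
x_az(u,j)=\begin{cases}
z(x_au,j) & \mbox{if } a\geq i,\\
z(x_au,j)-z(x_ax_ju/x_i,\,i) & \mbox{if } a<i.
\end{cases}
\end{equation}

The next two lemmas are standard (compare \cite{Mas,PS}). We include their short proofs.

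\begin{lemma}\label{lie}
Let $\g$ be a graded metabelian Lie algebra over $R$ generated by $n$ elements $y_1,\dots,y_n$ of degree one.
Then $\bigoplus_{k\geq 2}\g_k$ is a graded quotient module of $Z^R$.
\end{lemma}

\begin{proof}
The derived algebra $\g'=\bigoplus_{k\geq2}\g_k$ is abelian, so the operators $\mathrm{ad}\,y_i$ commute on it.
They make $\g'$ a graded $S$-module generated by the brackets $[y_i,y_j]$.
These brackets satisfy (\ref{jacobi}) by the Jacobi identity.
\end{proof}

For any group $G$, the commutator makes $\bigoplus_k\Ch_k(G)\otimes R$
a graded metabelian Lie algebra generated in degree one, so Lemma \ref{lie} applies to it.

\begin{lemma}\label{group}
For every graded submodule $N\subset Z^{\ZZ}$ there is a finitely presented group $G$ with generators $g_1,\dots,g_n$
such that $\Ch_1(G)\cong\ZZ^n$ and $\Ch_k(G)\cong (Z/N)_k$ for all $k\geq 2$.
\end{lemma}

\begin{proof}
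Let $\Phi$ be the free group on $g_1,\dots,g_n$.
With $t_i=1+x_i$, the ring $\Lambda=\ZZ[t_1^{\pm1},\dots,t_n^{\pm1}]$ is a localization of $S$, hence flat over $S$.
The Magnus embedding \cite{Mag} gives an isomorphism
$$\Phi'/\Phi''\cong\ker(\Lambda^n\to\Lambda,\ e_i\mapsto t_i-1)=Z\otimes_S\Lambda.$$
It turns conjugation by $g_i$ into multiplication by $t_i$,
and it sends $[g_i,g_j]=g_ig_jg_i^{-1}g_j^{-1}$ to $\omega_{ij}$.
Lift a finite generating set of $N$ to $\Phi'$, and let $G$ be the group with these relators.
Then $G/G'\cong\ZZ^n$ and $G'/G''\cong B\otimes_S\Lambda$, where $B=Z/N$.
Taking the commutator with $g_i$ acts on $G'/G''$ as $x_i$. Hence
$$\gamma_k(G/G'')=(x_1,\dots,x_n)^{k-2}B\otimes_S\Lambda=B_{\geq k}\otimes_S\Lambda \quad\mbox{for }k\geq 2.$$
Each $t_i$ acts as the identity on $B_{\geq k}/B_{\geq k+1}$, so $\Ch_k(G)\cong B_k$.
\end{proof}

Let $U$ be a set of monomials of degree $d\geq 1$.
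It is \textit{strongly stable} if $ux_a/x_b\in U$ whenever $u\in U$, $x_b\mid u$ and $a<b$.
It is a \textit{lexsegment} if it consists of the $|U|$ greatest monomials of degree $d$
in the lexicographic order $>_\lex$ with $x_1>\dots>x_n$.
The same words are applied to monomial ideals, degree by degree. Write
$$\Sh(U)=\{x_au:u\in U,\ 1\leq a\leq n\},\qquad M_{\leq m}(U)=\{u\in U:\max(u)\leq m\}.$$
For a monomial ideal $I$, let $m_{q,d}(I)$ be the number of monomials $u\in I$ of degree $d$ with $\max(u)\leq q$.
Over a field $K$ we write $\beta_{i,t}(M)=\dim_K\Tor_i^S(M,K)_t$.

\begin{lemma}[Macaulay \cite{Mac}, see {\cite[\S 4.2]{BH}}]\label{mac}
If $U$ is a lexsegment which omits $b$ monomials of degree $d$,
then $\Sh(U)$ is a lexsegment which omits $b^{\langle d\rangle}$ monomials of degree $d+1$.
\end{lemma}

\begin{lemma}[Eliahou--Kervaire \cite{EK}]\label{ek}
\leavevmode
\begin{itemize}
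\item[(i)] If $U$ is strongly stable, then each element of $\Sh(U)$ is uniquely of the form $x_au$
with $u\in U$ and $a\geq\max(u)$. Hence $|M_{\leq q}(\Sh(U))|=\sum_{m=1}^q|M_{\leq m}(U)|$.
\item[(ii)] If $I$ is a proper strongly stable ideal over a field, then
$\beta_{i,i+d}(I)=\sum_u\binom{\max(u)-1}{i}$, where $u$ runs over the minimal monomial generators of $I$ of degree $d$.
\end{itemize}
\end{lemma}

\section{Stable submodules}

Here $R=K$ is an arbitrary field.
We deform any graded submodule of $Z$ to one which is closed under two families of operators,
and then we examine its initial module.

\begin{definition}
For $i<j$, define $K$-linear maps $\rho_{ij},\sigma_{ij}:Z\to Z$ by
\begin{align*}
\rho_{ij}[w;v]&=[wx_i/x_j;\,v] && \mbox{if } x_j^2\mid w,\\
\sigma_{ij}[w;v]&=[wx_i/x_j;\,v+v_j(\varepsilon_i-\varepsilon_j)] && \mbox{if } x_j\mid w,
\end{align*}
and by zero on the remaining multidegrees.
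A submodule $N\subset Z$ is \textit{stable} if it is multigraded and all $\rho_{ij}$ and $\sigma_{ij}$ map it into itself.
\end{definition}

For use in \S 5 we keep track of Betti numbers.
For finitely generated graded modules, write $M\rightsquigarrow M'$ if $M$ and $M'$ have equal Hilbert functions
and there are integers $c_{i,t}\geq 0$, with $c_{0,t}=0$, such that
$$\beta_{i,t}(M')=\beta_{i,t}(M)+c_{i,t}+c_{i+1,t}\quad\mbox{for all $i$ and $t$}.$$
These are the consecutive cancellations of Peeva \cite{Pe}. The relation is transitive.
It holds whenever the Koszul complex of $M'$ is, in each degree $t$,
the associated graded complex of a finite filtration of the Koszul complex $(C,\partial)$ of $M$.
Indeed, one takes $c_{i,t}=\rank\partial_i-\rank\gr\partial_i$ in degree $t$.

For example, let $\init(f)$ be the nonzero component of lexicographically greatest multidegree
of a nonzero homogeneous element $f\in Z$.
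For a graded submodule $N\subset Z$, the elements $\init(f)$ with $f\in N$
span a multigraded submodule $\init(N)$ of $Z$.
Filtering the Koszul complex by multidegree gives $N\rightsquigarrow\init(N)$.

The operation in the next lemma is a variant of the distractions of monomial ideals
used by Hartshorne \cite{Ha} and Pardue \cite{P}.

\begin{lemma}\label{distract}
Let $N\subset Z$ be a multigraded submodule and let $T$ be $\rho_{ij}$ or $\sigma_{ij}$.
Then $(1+T)N$ is a graded submodule of $Z$ with the same Hilbert function and the same graded Betti numbers as $N$.
\end{lemma}

\begin{proof}
The map $T$ is nilpotent in each degree, so $1+T$ is bijective.
Also $T$ commutes with $x_a$ for $a\neq j$.
Let $\pi$ be the projection of $Z$ onto those multidegrees in which the exponent of $x_j$
is $1$ if $T=\rho_{ij}$, and is $0$ if $T=\sigma_{ij}$.
The definitions give $Tx_j-x_jT=x_i\pi$ and $Tx_i\pi=0$.
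(For $\sigma_{ij}$, recall that $v_j=0$ if $x_j\nmid w$.) Therefore
$$x_j(1+T)=(1+T)(x_j-x_i\pi).$$
Since $\pi N\subset N$, this shows that $(1+T)N$ is a submodule.

Let $C$ be the Koszul complex of $N$ on the variables $x_a$ with $a\neq j$.
The full Koszul complexes of $N$ and $(1+T)N$ are isomorphic to the mapping cones of
$x_j$ and $x_j-x_i\pi$ on $C$, respectively.
Now $\pi$ is a chain map of $C$, and $x_i$ is null-homotopic on $C$.
Thus the two maps are homotopic and their cones are isomorphic.
\end{proof}

\begin{proposition}\label{stabilize}
For every graded submodule $N\subset Z$ there is a stable submodule $N'\subset Z$ with $N\rightsquigarrow N'$.
\end{proposition}

\begin{proof}
After passing to $\init(N)$ we may suppose that $N$ is multigraded.
Let $f_1,\dots,f_s$ be a multihomogeneous basis of $N_k$, and let $\mu_k(N)$ be the product of their multidegrees.
Let $T$ be one of the operators and put $N^T=\init((1+T)N)$.
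Then $N\rightsquigarrow N^T$ by Lemma \ref{distract}.
If $TN_k\subset N_k$, then $N^T_k=N_k$. We claim that otherwise $\mu_k(N^T)>_\lex\mu_k(N)$.

Consider $f=(1+T)f_1\wedge\dots\wedge(1+T)f_s$ in the multigraded space $\bigwedge^sZ_k$.
Computing $f$, up to a scalar, from a basis of $(1+T)N_k$ whose initial components are linearly independent,
we find that the greatest multidegree occurring in $f$ is $\mu_k(N^T)$.
On the other hand, $f-f_1\wedge\dots\wedge f_s$ involves only multidegrees greater than $\mu_k(N)$,
and it is nonzero because $(1+T)N_k\neq N_k$. This proves the claim.

As long as $N$ is not stable, take the least $k$ such that $TN_k\not\subset N_k$ for some $T$, and replace $N$ by $N^T$.
This leaves the lower degrees unchanged and increases $\mu_k$, which has finitely many possible values.
So for each $k$, after finitely many steps, the components of degree at most $k$
are closed under all the operators and never change again.
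These eventual components form a stable submodule $N'$ with the Hilbert function of $N$.
As $N'$ is finitely generated, it is contained in a module reached after finitely many steps.
The two have the same Hilbert function, so they are equal.
\end{proof}

Let $N\subset Z$ be multigraded and put $N^{(j)}=N\cap(Se_1+\dots+Se_j)$.
The coefficients of $e_j$ in the elements of $N^{(j)}$ form a monomial ideal $I_j(N)$.
Thus a monomial $u$ lies in $I_j(N)$ exactly when $N$ contains an element $[ux_j;v]$
in which $v_j$ is the last nonzero coordinate of $v$.
Since $\sum v_a=0$, this forces $\min(u)<j$.
We have $N^{(j)}/N^{(j-1)}\cong I_j(N)(-1)$, and hence
\begin{equation}\label{split}
N\rightsquigarrow D(N):=\bigoplus_{j=2}^nI_j(N)(-1).
\end{equation}

\begin{proposition}\label{exchange}
Let $N\subset Z$ be stable.
\begin{itemize}
\item[(i)] Each $I_j(N)$ is strongly stable;
\item[(ii)] If $u\in I_j(N)$ is a monomial, $i=\min(u)$ and $l<i$, then $ux_l/x_i\in I_i(N)$.
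\end{itemize}
\end{proposition}

\begin{proof}
Let $u\in I_j(N)$, and choose $f=[ux_j;v]\in N$ such that $v_j$ is the last nonzero coordinate of $v$.

(i) Let $a<b$ and $x_b\mid u$.
If $b=j$, then $x_j^2\mid ux_j$, and we apply $\rho_{aj}$ to $f$. This does not change $v$.
If $b\neq j$, we apply $\sigma_{ab}$.
For $b>j$ this does not change $v$, and for $b<j$ it changes only coordinates of index less than $j$.
In each case we get $ux_a/x_b\in I_j(N)$.

(ii) We have $i<j$, and $\sigma_{ij}f$ has multidegree $ux_i$, which is divisible by $x_i^2$. Hence
$$\rho_{li}\sigma_{ij}f=[ux_l;\,v+v_j(\varepsilon_i-\varepsilon_j)],\qquad
\sigma_{lj}f=[ux_l;\,v+v_j(\varepsilon_l-\varepsilon_j)].$$
The difference $v_j[ux_l;\varepsilon_i-\varepsilon_l]$ belongs to $N$, so $ux_l/x_i\in I_i(N)$.
\end{proof}

\begin{exam}\label{slow}
Statement (i) alone does not give the right bound.
For $n=3$ we have $I_2(Z)=(x_1)$ and $I_3(Z)=(x_1,x_2)$.
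The submodule $0\oplus(x_1,x_2)(-1)$ of $D(Z)$ has dimensions $2$ and $5$ in degrees $2$ and $3$.
But any two linearly independent elements of $Z_2$ become a basis of $K\omega_{12}+K\omega_{13}$
after a change of coordinates, so they generate a free module, which has dimension $6$ in degree $3$.
Statement (ii) excludes this pair of ideals.
\end{exam}

\section{Strongly stable sets of pairs}

We now turn Proposition \ref{exchange} into numerical inequalities.

\begin{definition}
A set $\A\subset\Omega_d$ is \textit{strongly stable} if for each $(u,j)\in\A$
\begin{itemize}
\item[(a)] $(ux_a/x_b,j)\in\A$ whenever $x_b\mid u$ and $a<b$;
\item[(b)] $(u,j')\in\A$ whenever $\min(u)<j'<j$.
\end{itemize}
We order $\Omega_d$ by letting $(u,j)\prec(u',j')$ if $j<j'$, or if $j=j'$ and $u>_\lex u'$.
Initial segments always refer to this order. We write
$$M_{\leq m}(\A)=\{(u,j)\in\A:\max(u)\leq m\},\qquad
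\Sh(\A)=\{(x_au,j):(u,j)\in\A,\ 1\leq a\leq n\},$$
and $\langle\A\rangle$ denotes the $R$-span of the elements $z(u,j)$ with $(u,j)\in\A$.
\end{definition}

\begin{proposition}\label{compare}
Let $N\subset Z^K$ be stable, let $d\geq 1$, and let $L\subset\Omega_d$ be the initial segment with $|L|=\dim_KN_{d+1}$. Then
$$\sum_{j=2}^nm_{q,d}(I_j(N))\geq|M_{\leq q}(L)|\quad\mbox{for }q=1,\dots,n,$$
with equality for $q=n$.
\end{proposition}

The proof depends on the following lemma.
The induction in it is modelled on Green's proof of his hyperplane restriction theorem \cite{Gr}.
Put $\Omega_d^m=M_{\leq m}(\Omega_d)$.

\begin{lemma}\label{green}
Let $d\geq 1$ and $1\leq m\leq n$.
Let $\A\subset\Omega_d^m$ be strongly stable and let $L$ be an initial segment of $\Omega_d^m$.
If $|M_{\leq m-1}(\A)|<|M_{\leq m-1}(L)|$, then $|\A|<|L|$.
\end{lemma}

\begin{proof}
We argue by induction on $d+m$, writing $X^\circ$ for $M_{\leq m-1}(X)$.
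For $m=1$ the hypothesis cannot hold, so let $m\geq 2$.

Let $d=1$ and suppose that $|\A|\geq|L|$.
Then $\A$ has more pairs of the form $(x_m,j)$ than $L$, so one of them, say $\xi=(x_m,j)$, is not in $L$.
By (a) and (b), $\A$ contains every $(x_i,j')$ with $i\leq m$ and $i<j'\leq j$.
These include all elements of $\Omega_1^m$ preceding $\xi$.
Hence $L\subset\A$, contrary to $|\A^\circ|<|L^\circ|$.

Now let $d\geq 2$. For $X\subset\Omega_d^q$ put
$$X:x_q=\{(y,j)\in\Omega_{d-1}^q:(yx_q,j)\in X\}.$$
If $\deg y=d-1\geq 1$ and $\max(y)\leq q$, then $\min(yx_q)=\min(y)$. Therefore
\begin{equation}\label{colon}
|X|=|M_{\leq q-1}(X)|+|X:x_q|,
\end{equation}
and $\A:x_m$ is strongly stable.

Let $\xi=(u,j)$ be the $(|\A^\circ|+1)$-th element of $\Omega_d^{m-1}$,
and let $P$ be the set of elements of $\Omega_d^m$ preceding $\xi$.
The hypothesis gives $\xi\in L$, so $|P|<|L|$. Moreover $|P^\circ|=|\A^\circ|$.
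In view of (\ref{colon}), it suffices to prove $|\A:x_m|\leq|P:x_m|$.

Put $\eta=(u/x_{\max(u)},j)\in\Omega_{d-1}^{m-1}$.
If monomials are written as weakly increasing words in the indices,
then $>_\lex$ means ``earlier in the dictionary''.
Hence, for $q\geq\max(u)$ and $(y,j')\in\Omega_{d-1}^q$,
we have $(yx_q,j')\prec\xi$ if and only if $(y,j')\prec\eta$.
Applying this with $q=m$ and $q=m-1$, we obtain
\begin{equation}\label{eta}
P:x_m=\{\zeta\in\Omega_{d-1}^m:\zeta\prec\eta\},\qquad P^\circ:x_{m-1}=(P:x_m)^\circ.
\end{equation}
In particular $Q=(P:x_m)\cup\{\eta\}$ is an initial segment of $\Omega_{d-1}^m$.

The lemma for $(d,m-1)$, applied to $\A^\circ$ and $P^\circ$, gives $|M_{\leq m-2}(\A)|\geq|M_{\leq m-2}(P)|$.
By (\ref{colon}) this means $|\A^\circ:x_{m-1}|\leq|P^\circ:x_{m-1}|$.
Also $(\A:x_m)^\circ\subset\A^\circ:x_{m-1}$ by (a). Together with (\ref{eta}), these facts yield
$$|(\A:x_m)^\circ|\leq|\A^\circ:x_{m-1}|\leq|(P:x_m)^\circ|<|Q^\circ|.$$
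The lemma for $(d-1,m)$ now shows that $|\A:x_m|<|Q|=|P:x_m|+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{compare}]
For a monomial $u$ of degree $d$, let $\delta(u)$ be the number of indices $j$ with $u\in I_j(N)$.
All these indices exceed $\min(u)$, so $\min(u)+\delta(u)\leq n$. Define
$$\A=\{(u,j)\in\Omega_d: j\leq\min(u)+\delta(u)\}.$$
Then $|M_{\leq q}(\A)|=\sum_jm_{q,d}(I_j(N))$ for all $q$, and $|\A|=|L|$ by (\ref{split}).

We check that $\A$ is strongly stable. Condition (b) is clear.
For (a) it suffices to consider $u'=ux_{b-1}/x_b$ with $\delta(u)>0$, and to show that
$$\min(u')+\delta(u')\geq\min(u)+\delta(u).$$
By Proposition \ref{exchange} (i), $u'$ lies in every $I_j(N)$ which contains $u$.
This settles the case $b>\min(u)$, in which $\min(u')=\min(u)$.
If $b=\min(u)$, then $\min(u')=\min(u)-1$.
In this case $u\notin I_b(N)$, while $u'\in I_b(N)$ by Proposition \ref{exchange} (ii).
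Thus $\delta(u')\geq\delta(u)+1$, as needed.

Applying Lemma \ref{green} to $M_{\leq m}(\A)$ and $M_{\leq m}(L)$ for $m=n,n-1,\dots,2$ in turn,
we get $|M_{\leq q}(\A)|\geq|M_{\leq q}(L)|$ for all $q$.
\end{proof}

It remains to compute the growth of initial segments.
We call the set of pairs in $\Omega_d$ with second entry $j$ the \textit{$j$-th block}.
Its monomials are those of degree $d$ in $(x_1,\dots,x_{j-1})$, and they form a lexsegment.
For $d=k-1$ and $j=n-r+1$, the block has $\binom{n+k-2}{k-1}-\binom{r+k-2}{k-1}$ elements.
So the last $r$ blocks of $\Omega_{k-1}$ together have
$$s_r(k)=r\binom{n+k-2}{k-1}-\binom{r+k-1}{k}$$
elements, and $s_{n-1}(k)=|\Omega_{k-1}|=(k-1)\binom{n+k-2}{k}$.
Suppose that an initial segment $L\subset\Omega_{k-1}$ consists of the blocks of index less than $j=n-r+1$
and of the pairs $(u,j)$ with $u\in U$, and that the lexsegment $U$ omits $b$ monomials of degree $k-1$. Then
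\begin{equation}\label{count}
|\Omega_{k-1}\setminus L|=s_r(k)-|U|=(r-1)\binom{n+k-2}{k-1}-\binom{r+k-1}{k}+b.
\end{equation}
The inequalities imposed on $b$ in (\ref{rep}) say that $s_{r-1}(k)<a\leq s_r(k)$.
This proves that the expression (\ref{rep}) exists and is unique.

\begin{lemma}\label{shadow}
Let $k\geq 2$ and let $L\subset\Omega_{k-1}$ be an initial segment which omits $a$ elements.
\begin{itemize}
\item[(i)] $\Sh(L)$ is the initial segment of $\Omega_k$ which omits $a^{[k]}$ elements;
\item[(ii)] $|M_{\leq q}(\Sh(L))|=\sum_{m=1}^q|M_{\leq m}(L)|$. In particular $a^{[k]}$ is strictly increasing in $a$;
\item[(iii)] $S_1\langle L\rangle=\langle\Sh(L)\rangle$, over $\ZZ$ and over every field.
\end{itemize}
\end{lemma}

\begin{proof}
The operation $\Sh$ takes each block of $\Omega_{k-1}$ onto the corresponding block of $\Omega_k$.
So (i) follows from Lemma \ref{mac} and from (\ref{count}) for $k$ and $k+1$.
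Statement (ii) is Lemma \ref{ek} (i), applied in each block.

For (iii), let $(u,j)\in L$.
The extra term in (\ref{mult}) belongs to a block of index $i<j$, and such a block is contained in $\Sh(L)$.
This gives the inclusion $\subset$. The same formula gives the other inclusion by induction on $j$.
\end{proof}

\section{The characterization of Chen ranks and Chen groups}

We begin with the analogue of Macaulay's theorem and then deduce the theorems of the introduction.

\begin{theorem}\label{module}
Let $K$ be a field. A sequence $(h_2,h_3,\dots)$ of nonnegative integers is the Hilbert function
of a graded quotient module of $Z^K$ if and only if it is $n$-admissible.
\end{theorem}

\begin{proof}
Suppose that $h_k=\dim_K(Z/N)_k$. Clearly $h_2\leq\binom n2$.
By Proposition \ref{stabilize} we may take $N$ stable. Write $I_j=I_j(N)$.
Let $L\subset\Omega_{k-1}$ be the initial segment which omits $h_k$ elements.
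By (\ref{split}), Lemma \ref{ek} (i), Proposition \ref{compare} and Lemma \ref{shadow} (ii),
\begin{equation}\label{chain}
\dim_KN_{k+1}=\sum_j\dim_K(I_j)_k\geq\sum_{q=1}^n\sum_jm_{q,k-1}(I_j)\geq\sum_{q=1}^n|M_{\leq q}(L)|=|\Sh(L)|.
\end{equation}
Hence $h_{k+1}\leq h_k^{[k]}$ by Lemma \ref{shadow} (i).

Conversely, let $h$ be $n$-admissible, and let $L_k\subset\Omega_{k-1}$ be the initial segment which omits $h_k$ elements.
By Lemma \ref{shadow} (i) and induction, these segments exist and $\Sh(L_k)\subset L_{k+1}$.
By Lemma \ref{shadow} (iii),
$$\Lex^R(h)=\bigoplus_{k\geq 2}\langle L_k\rangle$$
is a submodule of $Z^R$, for $R=K$ as well as for $R=\ZZ$.
The quotient by it is $R^{h_k}$ in degree $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Lemma \ref{lie} and Theorem \ref{module} give (iii) $\Rightarrow$ (iv).
Applied to the Lie algebra $\bigoplus_k\Ch_k(G)\otimes\QQ$, they also give (i) $\Rightarrow$ (iv).
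Lemma \ref{group} with $N=\Lex^\ZZ(h)$ gives (iv) $\Rightarrow$ (ii).
Finally, (ii) implies (i), and it implies (iii) with $\g=\bigoplus_k\Ch_k(G)\otimes K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
Let $G$ be generated by $n$ elements.
By Lemma \ref{lie}, $B=\bigoplus_{k\geq2}\Ch_k(G)$ is a graded quotient of $Z^\ZZ$.
Multiplication by $p^{e-1}$ maps $B/pB$ onto $p^{e-1}B/p^eB$, so the latter is a graded quotient of $Z^{\FF_p}$.
Its Hilbert function is $n$-admissible by Theorem \ref{module}.

Conversely, suppose that every sequence $h^q=(r_q(A_2),r_q(A_3),\dots)$ is $n$-admissible.
The least number of generators of $A_k$ is $\max_pr_p(A_k)$, which is at most $|\Omega_{k-1}|$.
Thus we can write
$$A_k\cong\bigoplus_{\xi\in\Omega_{k-1}}\ZZ/c_\xi\ZZ$$
with integers $c_\xi\geq 0$ such that $c_\xi\mid c_\eta$ for $\xi\prec\eta$. Here every integer divides $0$.
The set $\{\xi:q\nmid c_\xi\}$ is then the initial segment which omits $r_q(A_k)$ elements.
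Consider the graded submodule
$$N=\bigcap_q\big(\Lex^\ZZ(h^q)+qZ\big)\subset Z^\ZZ.$$
An element $\sum_\xi a_\xi z(\xi)$ lies in $N$ if and only if, for each $\xi$,
every prime power dividing $c_\xi$ divides $a_\xi$. This means that $c_\xi\mid a_\xi$ for each $\xi$.
Hence $(Z/N)_k\cong A_k$, and Lemma \ref{group} supplies the group.
\end{proof}

\begin{exam}\label{three}
For $n=3$ the first two operations are as follows.
\begin{center}
\begin{tabular}{c|cccccccc}
$a$ & 1 & 2 & 3 & 4 & 5 & 6 & 7 & 8\\ \hline
\rule{0pt}{13pt}$a^{[2]}$ & 2 & 5 & 8 & & & & & \\
$a^{[3]}$ & 1 & 3 & 4 & 6 & 9 & 10 & 12 & 15
\end{tabular}
\end{center}
So the Chen ranks of a group can begin with $(3,3,3,4)$, but not with $(3,3,3,5)$.
The second sequence lies below the Chen ranks $(3,3,8,15)$ of the free group,
and $3,3,5$ are the dimensions in degrees $2,3,4$ of the module $(K^2\oplus S/(x_1^2))(-2)$,
which is generated in degree $2$.
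So the results on free modules cannot exclude it.
As for torsion, if $G$ has three generators and $\Ch_2(G)\cong\ZZ\oplus\ZZ/2\ZZ$,
then the possible groups $\Ch_3(G)$ are exactly the quotients of $\ZZ^2\oplus(\ZZ/2\ZZ)^3$.
\end{exam}

We close the section with two further classifications.

\begin{cor}
Let $p$ be a prime and let $h=(h_2,h_3,\dots)$ be a sequence of nonnegative integers which is eventually zero.
There is a finite metabelian $p$-group $P$ whose lower central quotients
have minimal numbers of generators $n,h_2,h_3,\dots$ if and only if $h$ is $n$-admissible.
In that case $P'$ can be chosen elementary abelian.
\end{cor}

\begin{proof}
For the necessity, apply Theorem \ref{main1} to $\bigoplus_k\Ch_k(P)\otimes\FF_p$.
For the converse, apply Lemma \ref{group} to $N=\Lex^\ZZ(h)+pZ$, and put $H=G/G''$.
The module $Z/N$ is finite and the $x_i$ act nilpotently on it.
So $H'\cong Z/N$, which is an elementary abelian $p$-group.
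Let $q$ be a power of $p$ so large that $x_i^{q-1}$ annihilates $H'$ for all $i$.
Then $t_i^q=1+x_i^q$ acts trivially on $H'$, and
$$[g_i^q,g_j]=(1+t_i+\dots+t_i^{q-1})[g_i,g_j]=x_i^{q-1}[g_i,g_j]=0$$
in $H'$. Hence $C=\langle g_1^q,\dots,g_n^q\rangle$ is central in $H$.
It meets $H'$ trivially because $H/H'\cong\ZZ^n$.
The lower central quotients of $P=H/C$ are $(\ZZ/q\ZZ)^n$ and $(\ZZ/p\ZZ)^{h_k}$ for $k\geq 2$.
\end{proof}

By Lemma \ref{lie}, $\theta_k(G)$ agrees with a polynomial in $k$ for large $k$.
We call it the \textit{Chen polynomial} of $G$.

\begin{cor}
The Chen polynomials of the finitely generated groups with $\theta_1=n$ are
$(k-1)\binom{n+k-2}{k}$ and the polynomials
$$(r-1)\binom{n+k-2}{k-1}-\binom{r+k-1}{k}+\sum_{i=1}^s\binom{k+a_i-i}{a_i},$$
where $s\geq 1$, $n-2\geq a_1\geq\dots\geq a_s\geq 0$ and $1\leq r\leq a_1+1$.
\end{cor}

\begin{proof}
We use the following classical fact (\cite{Mac,Go}, see \cite[\S\S 4.2--4.3]{BH}).
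The nonzero Hilbert polynomials of the rings $S/I$, with $I$ a nonzero graded ideal, are exactly
$$Q(d)=\sum_{i=1}^s\binom{d+a_i-i+1}{a_i},\qquad s\geq 1,\quad n-2\geq a_1\geq\dots\geq a_s\geq 0.$$
Each is attained by a lexsegment ideal, and $\dim S/I=a_1+1$.

By Theorem \ref{main1}, we have to find the Hilbert polynomials of the modules $Z/N$ with $N=\Lex^\QQ(h)$.
The case $N=0$ gives the first polynomial.
Otherwise let $j=n-r+1$ be the greatest index with $I=I_j(N)\neq 0$.
Since $I\subset(x_1,\dots,x_{j-1})$, we have $\dim S/I\geq r$.
Now (\ref{count}) with $b=Q(k-1)$ gives the stated form.

Conversely, let $I$ be a lexsegment ideal such that $S/I$ has Hilbert polynomial $Q$,
let $r\leq a_1+1$, and put $j=n-r+1$.
If $I$ contained a monomial in $x_j,\dots,x_n$, it would contain powers of $x_1,\dots,x_j$,
and then $\dim S/I<r$. So $I\subset(x_1,\dots,x_{j-1})$.
In each degree, take the blocks of index less than $j$ together with the pairs $(u,j)$ with $u\in I$.
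By Lemma \ref{shadow} these initial segments span a submodule,
and by (\ref{count}) the quotient has the required Hilbert polynomial.
\end{proof}

\section{Betti numbers, persistence and Koszul modules}

Let $K$ again be any field. For a graded submodule $N\subset Z^K$,
write $\Lex(N)=\Lex^K(h)$, where $h$ is the Hilbert function of $Z/N$.
Proposition \ref{compare} contains more than we have used so far.
It gives the following analogue of the theorem of Bigatti \cite{B}, Hulett \cite{Hu} and Pardue \cite{P},
by the counting argument of \cite{B}.

\begin{theorem}\label{betti}
Every graded submodule $N\subset Z$ satisfies $\beta_{i,t}(N)\leq\beta_{i,t}(\Lex(N))$ for all $i$ and $t$.
\end{theorem}

\begin{proof}
By Proposition \ref{stabilize} we may take $N$ stable. Put $N'=\Lex(N)$.
Let $I$ be a proper strongly stable ideal and write $m_{q,d}=m_{q,d}(I)$, so that $m_{0,d}=m_{q,0}=0$.
By Lemma \ref{ek} (i), $I$ has $m_{q,d}-m_{q-1,d}-m_{q,d-1}$ minimal generators $u$ of degree $d$ with $\max(u)=q$.
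So Lemma \ref{ek} (ii) becomes
$$\beta_{i,i+d}(I)=\binom{n-1}{i}m_{n,d}-\sum_{q=1}^{n-1}\binom{q-1}{i-1}m_{q,d}-\sum_{q=1}^n\binom{q-1}{i}m_{q,d-1}.$$
The last nonzero coordinate of $z(u,j)$ is $ue_j$.
Hence $I_j(N')$ is the lexsegment ideal spanned by the monomials $u$ with $z(u,j)\in N'$.
Summing the formula over $j$, and using (\ref{split}) and Proposition \ref{compare}, we get
$$\beta_{i,t}(N)\leq\beta_{i,t}(D(N))\leq\beta_{i,t}(D(N')).$$

It remains to see that $N'$ and $D(N')$ have the same Betti numbers.
Suppose that $I_j(N')\neq0$, and let $d$ be the least degree of its generators.
For $l<j$, the ideal $I_l(N')$ agrees with $(x_1,\dots,x_{l-1})$ from degree $d$ on,
so it is generated in degrees at most $d$.
By Lemma \ref{ek} (ii), $\Tor_i((N')^{(j-1)},K)$ is concentrated in degrees at most $i+d+1$,
whereas $\Tor_{i+1}(I_j(N')(-1),K)$ is concentrated in degrees at least $i+d+2$.
Thus all connecting maps of the sequences
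$0\to(N')^{(j-1)}\to(N')^{(j)}\to I_j(N')(-1)\to0$ vanish.
\end{proof}

The next result is the analogue of Gotzmann's persistence theorem \cite{Go}.

\begin{theorem}\label{persist}
Let $N\subset Z$ be generated in degrees at most $k$, where $k\geq 2$, and let $h$ be the Hilbert function of $Z/N$.
If $h_{k+1}=h_k^{[k]}$, then $h_{t+1}=h_t^{[t]}$ for all $t\geq k$.
\end{theorem}

\begin{proof}
Replacing $N$ by $N_{\geq k}$, we may assume that it is generated in degree $k$.
Choose a stable $N'$ with $N\rightsquigarrow N'$, and put $D=D(N')$, so that $N\rightsquigarrow D$.
By hypothesis, equality holds throughout (\ref{chain}) for $N'$.
Hence $D$ has no minimal generator of degree $k+1$, and
\begin{equation}\label{equal}
\sum_jm_{q,k-1}(I_j(N'))=|M_{\leq q}(L)|\quad\mbox{for all }q.
\end{equation}
Suppose that $D$ has a minimal generator of degree $t>k$, and take $t$ least possible. Then $t\geq k+2$.
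As $D$ has no minimal generator of degree $t-1$, Lemma \ref{ek} (ii) gives $\beta_{1,t}(D)=0$.
So $c_{1,t}=0$ in the definition of $N\rightsquigarrow D$, and $\beta_{0,t}(N)=\beta_{0,t}(D)>0$.
This is impossible. Therefore each $I_j(N')$ is generated in degree $k-1$.

Lemmas \ref{ek} (i) and \ref{shadow} (ii) now show that the two sides of (\ref{equal}) obey the same recursion
when the degree is raised by one and $L$ is replaced by $\Sh(L)$.
Hence $\dim_KN_t=|\Sh^{t-k}(L)|$ for all $t\geq k$, and Lemma \ref{shadow} (i) completes the proof.
\end{proof}

Let $V=K^n$ and let $E$ be a subspace of $\bigwedge^2V=Z_2$.
The \textit{Koszul module} $W(V,E)$ of \cite{AFPRW,F} is $Z/SE$, graded so that $W_{k-2}(V,E)=(Z/SE)_k$.
For $0\leq\kappa\leq\binom n2$, write $\kappa=\binom s2+t$ with $1\leq s\leq n-1$ and $0\leq t\leq s$, and put
$$\Theta_k(\kappa)=(n-s-1)\binom{n+k-2}{k-1}-\binom{n-s+k-1}{k}+\binom{n-t+k-2}{k-1}.$$

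\begin{cor}
Let $0\leq\kappa\leq\binom n2$.
\begin{itemize}
\item[(i)] If $\dim E=\kappa$, then $\dim W_{k-2}(V,E)\leq\Theta_k(\kappa)$ for all $k\geq 2$.
If equality holds for one $k\geq 3$, then it holds for all $k\geq 2$;
\item[(ii)] If $G$ is finitely generated, $\theta_1(G)=n$ and $\theta_2(G)=\binom n2-\kappa$,
then $\theta_k(G)\leq\Theta_k(\kappa)$ for all $k\geq 2$;
\item[(iii)] Let $\Gamma$ be the graph on $\{1,\dots,n\}$ consisting of the complete graph on $\{1,\dots,s\}$
and the edges from $s+1$ to $1,\dots,t$.
The span of the $\omega_{ij}$ over the edges of $\Gamma$ gives equality in \textup{(i)} for all $k$,
and the right-angled Artin group of $\Gamma$ gives equality in \textup{(ii)} for all $k$.
\end{itemize}
\end{cor}

\begin{proof}
The pairs $(x_i,j)$ coming from the edges $i<j$ of $\Gamma$ form the initial segment $L\subset\Omega_1$ of size $\kappa$.
The set $\Sh^{k-2}(L)$ consists of the blocks of index at most $s$ and the pairs $(u,s+1)$ with $u\in(x_1,\dots,x_t)$.
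By (\ref{count}) with $r=n-s$, it omits $\Theta_k(\kappa)$ elements.
Now (iii) follows from Lemma \ref{shadow} (iii) and the proof of Lemma \ref{group}.
Moreover $\Theta_2(\kappa)=\binom n2-\kappa$ and $\Theta_{k+1}(\kappa)=\Theta_k(\kappa)^{[k]}$.
Since $a\mapsto a^{[k]}$ is strictly increasing, Theorems \ref{module} and \ref{main1} give the two bounds,
and a strict inequality in one degree forces a strict inequality in all higher degrees.
So equality in (i) for some $k\geq 3$ implies equality for $k=3$, and then Theorem \ref{persist} applies.
\end{proof}

\end{document}
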